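\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\M{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\dd{\,\mathrm{d}}
\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\def\rin{\rho_{\mathrm{in}}}
\def\fin{f_{\varepsilon,\mathrm{in}}}
\newcommand{\av}[1]{\langle #1\rangle}
\let\eps\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{On the diffusive limit of BGK-type equations with density dependent collision rates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Evans, Morris and Yolda\c{s} that BGK-type kinetic equations with collision rate $\rho^\alpha$, $\alpha\in\R$, converge to nonlinear diffusion equations uniformly in time and at an algebraic rate. The proof rests on a pointwise inequality which shows that the kinetic equation is almost an $L^1$ contraction near local equilibria. It uses no hypocoercivity, no splitting into short and long times, and nothing about the limit equation beyond an energy estimate. It gives the rate $\eps$ in $L^1$ and the explicit exponent $1/2$ in weighted $L^2$, for initial densities in $H^1$ rather than $C^2$.
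\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the passage from a nonlinear kinetic relaxation model to the porous medium and fast diffusion equations. In the diffusive scaling, the model reads
\begin{equation}\label{eq:kinetic}
\partial_t f_\eps+\frac1\eps v\cdot\nabla_x f_\eps=\frac1{\eps^2}\rho^\alpha\left(\rho\M-f_\eps\right),\qquad f_\eps(0)=\fin .
\end{equation}
The position $x$ lies in the unit torus $\T^d$, $d\ge1$, and the velocity $v$ in $\R^d$. We write $\rho=\int f_\eps\dd v$ for the density and $\M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ for the Maxwellian. The exponent $\alpha$ is any real number.

The main theorem of Evans, Morris and Yolda\c{s} \cite[Theorem 2.3]{EMY} applies to data lying between two multiples of $\M$. It says that $f_\eps$ stays close to $\tilde\rho\M$ for all times, with an algebraic rate, where
\begin{equation}\label{eq:parabolic}
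\partial_t\tilde\rho=\nabla_x\cdot\left(\tilde\rho^{-\alpha}\nabla_x\tilde\rho\right),\qquad\tilde\rho(0)=\rin .
\end{equation}
We prove a stronger form of it, Theorem \ref{thm:main} below, in two steps.
\begin{itemize}
\item[\textbf{(i)}] \textbf{An $L^1$ stability estimate which does not deteriorate in time.}\\
We test the equation for the difference of an exact and an approximate solution against the truncation of that difference at height $\eps$. The collision term absorbs, pointwise, every term containing the unknown difference. There is therefore no Gr\"onwall factor.
\item[\textbf{(ii)}] \textbf{An approximate solution.}\\
We mollify the first order Hilbert expansion at scale $\eps$. An energy estimate for \eqref{eq:parabolic} shows that its residual is square integrable over all times.
\end{itemize}

\paragraph{Outline of paper.}
We close the introduction with the formal expansion and a discussion of earlier work. Section \ref{sec:results} contains the statements and two lemmas. The kinetic solution is constructed in Section \ref{sec:wp}, and steps (i) and (ii) are carried out in Section \ref{sec:limit}, which completes the proof of the main theorem. The exponential relaxation proved in \cite{EMY} is no longer needed for the limit. We recover it separately in Section \ref{sec:long}, so that all three theorems of that paper are covered.

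\subsection{The models and the formal limit}

Let $q=-\tilde\rho^{-\alpha}\nabla_x\tilde\rho$ be the flux in \eqref{eq:parabolic}. If we insert $(\tilde\rho+\eps v\cdot q)\M$ into \eqref{eq:kinetic}, the singular terms cancel and leave the residual
\[
\bigl((v\otimes v-\mathrm{Id}):\nabla_xq+\eps v\cdot\partial_tq\bigr)\M .
\]
This residual is not small. However, its integral in $v$ vanishes, so it only excites modes which collisions damp at a rate of order $\eps^{-2}$. For this reason we will not need a second corrector.

\subsection{State of the art}

To our knowledge, the only earlier proof of the theorem is the one in \cite{EMY}. It follows the strategy of Anceschi and Zhu \cite{AZ} for a nonlinear kinetic Fokker--Planck equation. A relative entropy computation, which uses pointwise bounds on derivatives of $\tilde\rho$, gives an error growing exponentially in time. This is used up to a logarithmically large time. Beyond that time, the authors combine the hypocoercivity method of Dolbeault, Mouhot and Schmeiser \cite{DMS} with the decay of $\tilde\rho$. The final exponent depends on the ratio of the decay and growth rates.

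Closest in method is the work of Bardos, Golse and Perthame \cite{BGP} on the Rosseland approximation in radiative transfer, based on a Hilbert expansion and accretivity in $L^1$. For a stochastic version of that problem, Debussche, De Moor and Vovelle \cite{DDV} use a third order expansion and smooth approximations of the positive part. They obtain the rate $\eps$ in $L^1$ for smooth data on bounded time intervals. Their accretivity hypothesis is that the collision rate $\lambda(s)$ is non-increasing and $s\lambda(s)$ is non-decreasing, which for powers means $-1\le\alpha\le0$. Limits outside the accretive range were obtained by compactness in \cite{BGPS} and, for discrete velocities, in \cite{LT,GS}. In a different direction, Kogelbauer \cite{K} has recently constructed hydrodynamic manifolds for the present model near equilibrium in the whole space.

\paragraph{Origin of the tools.}
Testing with a truncated difference is a classical way to prove uniqueness for quasilinear equations with Lipschitz coefficients, see Artola \cite{A} and Boccardo, Gallou\"et and Murat \cite{BGM}. Smoothing a corrector at the microscopic scale is borrowed from homogenisation, see Zhikov and Pastukhova \cite{ZP}. The $H^{-1}$ argument in Lemma \ref{lem:energy} goes back to Brezis \cite{B}. Our contribution is Proposition \ref{prp:stability}, a quantitative kinetic version of the truncation argument which requires no monotonicity of the collision rate.

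\section{Preliminary and main results}\label{sec:results}

\subsection{Main results}

We fix $A>1$ and $\alpha\in\R$, and set
\[
I=[A^{-1},A],\qquad\lambda(s)=s^\alpha,\qquad\Phi(s)=\int_1^s\frac{\mathrm{d}r}{\lambda(r)},\qquad B=A^{|\alpha|},\qquad L=\max_I|\lambda'| .
\]
On $I$, both $\lambda$ and $\Phi'$ lie between $B^{-1}$ and $B$. The letter $C$ denotes constants depending only on $\alpha,A,d$, and $\|f\|_{L^2_{x,v}(\M^{-1})}^2=\iint f^2\M^{-1}\dd v\dd x$.

A weak solution of \eqref{eq:kinetic} is a distributional solution in $C([0,\infty);L^1_{x,v})$ whose collision term lies in $L^1_{\mathrm{loc}}([0,\infty);L^1_{x,v})$. A solution of \eqref{eq:parabolic} is an $I$-valued function $\tilde\rho\in C([0,\infty);L^2(\T^d))$ with $\tilde\rho(0)=\rin$ and $\partial_t\tilde\rho=\Delta\Phi(\tilde\rho)$ in distributions. This includes the classical solution considered in \cite{EMY}, which takes values in $I$ by the maximum principle.

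\begin{thm}[Well-posedness]\label{thm:wp}
Let $\eps>0$ and $A^{-1}\M\le\fin\le A\M$. Then \eqref{eq:kinetic} has exactly one weak solution, and $A^{-1}\M\le f_\eps\le A\M$ at all times.
\end{thm}

\begin{thm}[Diffusion asymptotics]\label{thm:main}
Let $\eps>0$ and let $f_\eps$ be as in Theorem \ref{thm:wp}. Let $\rin\in H^1(\T^d)$ take values in $I$, and let $\tilde\rho$ solve \eqref{eq:parabolic}. Then
\begin{equation}\label{eq:L1}
\sup_{t\ge0}\|f_\eps(t)-\tilde\rho(t)\M\|_{L^1_{x,v}}\le\|\fin-\rin\M\|_{L^1_{x,v}}+C\eps\left(1+\|\nabla\rin\|_{L^2}^2\right).
\end{equation}
In particular, if $\|\fin-\rin\M\|_{L^2_{x,v}(\M^{-1})}\le\eps'$, then
\begin{equation}\label{eq:L2}
\sup_{t\ge0}\|f_\eps(t)-\tilde\rho(t)\M\|_{L^2_{x,v}(\M^{-1})}\le C\left(1+\|\nabla\rin\|_{L^2}\right)(\eps+\eps')^{1/2}.
\end{equation}
\end{thm}

\begin{remark}
Theorem 2.3 of \cite{EMY} bounds the left side of \eqref{eq:L2} by a multiple of $(\eps+\eps')^\gamma$, for $\rin\in C^2$ and small $\eps,\eps'$. There, the constant and $\gamma>0$ depend on $\alpha,A,d$ and $\|\rin\|_{C^2}$. Since $\|\nabla\rin\|_{L^2}\le C\|\rin\|_{C^2}$, estimate \eqref{eq:L2} gives that theorem in full, with $\gamma=1/2$. The masses of $\fin$ and $\rin$ need not agree.
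\end{remark}

The last statement plays no part in the proof of Theorem \ref{thm:main}.

\begin{thm}[Long-time behaviour]\label{thm:long}
Let $0<\eps\le1/2$, and let $f_\eps$ be a weak solution of \eqref{eq:kinetic} of mass one whose density takes values in $I$. Then, for $t\ge0$,
\[
\|f_\eps(t)-\M\|^2_{L^2_{x,v}(\M^{-1})}\le3e^{-t/(3B^3)}\|\fin-\M\|^2_{L^2_{x,v}(\M^{-1})}.
\]
\end{thm}

This rate exceeds the rate $1/(8B(2+B^2))$ of \cite[Theorem 2.2]{EMY}. The quantity $A^\alpha$ printed there serves as an upper bound for $\rho^{\pm\alpha}$, so it has to be read as $B$ when $\alpha<0$.

\subsection{Preliminary results}

We work with the probability measure $\mathrm{d}\mu=\M\dd v\dd x$ and write $\|\cdot\|_r$ for the norm of $L^r(\mu)$. On functions of $x$ alone, this is the norm of $L^r(\T^d)$. We put
\[
\av w=\int_{\R^d}w\M\dd v,\qquad w^\perp=w-\av w,\qquad\cT=\partial_t+\eps^{-1}v\cdot\nabla_x .
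\]
For $h=f_\eps/\M$, Equation \eqref{eq:kinetic} becomes
\begin{equation}\label{eq:h}
\eps^2\cT h=-\lambda(\rho)h^\perp,\qquad\rho=\av h .
\end{equation}
We abbreviate $u=\tilde\rho$, so that \eqref{eq:L1} and \eqref{eq:L2} are bounds on $\|h-u\|_1$ and $\|h-u\|_2$. The first lemma is the chain rule along characteristics.

\begin{lem}\label{lem:chain}
Let $w\in C([0,\infty);L^1(\mu))$ satisfy $\cT w\in L^1_{\mathrm{loc}}([0,\infty);L^1(\mu))$ and $\av{\cT w}=0$. If $\beta\in C^1(\R)$ has bounded derivative, then $\int\beta(w)\dd\mu$ is locally absolutely continuous in time, and
\[
\ddt\int\beta(w)\dd\mu=\int\bigl(\beta'(w)-\beta'(\av w)\bigr)\,\cT w\dd\mu .
\]
\end{lem}

\begin{proof}
For almost every $(x,v)$, the function $t\mapsto w(t,x+tv/\eps,v)$ is locally absolutely continuous with derivative $(\cT w)(t,x+tv/\eps,v)$. The shift in $x$ preserves $\mu$, so the left side equals $\int\beta'(w)\cT w\dd\mu$. The subtracted term integrates to zero, because $\beta'(\av w)$ does not depend on $v$.
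\end{proof}

The second lemma is the energy estimate for the limit equation. Formally, it comes from multiplying by $\partial_t\Phi(u)$. We use time differences, so that no regularity has to be assumed.

\begin{lem}\label{lem:energy}
In the setting of Theorem \ref{thm:main}, let $p=\Phi(u)$, $q=-\nabla p$ and $N=\|\nabla\Phi(\rin)\|_2\le B\|\nabla\rin\|_2$. Then $\partial_tu=-\nabla\cdot q$, $\nabla u=-\lambda(u)q$, and
\[
\sup_{t\ge0}\|q(t)\|_2\le N,\qquad\int_0^\infty\left(\|q\|_2^2+\|q\|_4^4+\|\nabla q\|_2^2+\|\partial_tp\|_2^2\right)\mathrm{d}t\le CN^2 .
\]
\end{lem}

\begin{proof}
Write $\|z\|_{-1}^2=\sum_{n\ne0}|\hat z(n)|^2/|2\pi n|^2$. If $z,y\in C([0,\infty);L^2(\T^d))$, $z$ has mean zero and $\partial_tz=\Delta y$, then summing over Fourier modes gives
\[
\frac12\ddt\|z\|_{-1}^2=-\int yz\dd x .
\]
First take $z=u-\rin$ and $y=p$. As $\Phi$ is increasing, the right side is at most $-\int\Phi(\rin)z\dd x\le N\|z\|_{-1}$. Hence $\|u(s)-\rin\|_{-1}\le Ns$ for $s>0$. Next take $z(t)=u(t+s)-u(t)$ and $y(t)=p(t+s)-p(t)$. Then $yz\ge z^2/B$, so
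\[
\|z(t)\|_{-1}^2+\frac2B\int_0^t\|z\|_2^2\dd\tau\le\|z(0)\|_{-1}^2\le N^2s^2 .
\]
As $s\to0$, each Fourier coefficient of $z/s$ tends to that of $\Delta p$. Fatou's lemma yields
\[
\|q(t)\|_2^2+\frac2B\int_0^t\|\Delta p\|_2^2\dd\tau\le N^2\qquad\text{for all }t\ge0 .
\]
It remains to bound each of the four integrands by $C\|\Delta p\|_2^2$. Parseval's identity gives $\|q\|_2\le\|\nabla q\|_2=\|\Delta p\|_2$. The chain rule gives $\nabla u=-\lambda(u)q$ and $|\partial_tp|\le B|\partial_tu|=B|\Delta p|$. Finally, we have the Gagliardo--Nirenberg inequality $\|q\|_4^2\le3\|p\|_\infty\|\Delta p\|_2$. For smooth $p$ it follows from
\[
\|q\|_4^4=\int p\,\nabla\cdot(|q|^2q)\dd x\le3\|p\|_\infty\|q\|_4^2\|\Delta p\|_2,
\]
and it extends to $p\in H^2\cap L^\infty$ by mollification.
\end{proof}

\section{Well-posedness}\label{sec:wp}

As in \cite{EMY}, we use Banach's fixed point theorem. We arrange the iteration as a convex combination, which makes the bounds automatic.

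\begin{proof}[Proof of Theorem \ref{thm:wp}]
Set $\kappa=B/\eps^2$ and $F(h)=h-B^{-1}\lambda(\av h)h^\perp$. Equation \eqref{eq:h} reads $\cT h+\kappa h=\kappa F(h)$, that is,
\[
h(t,x,v)=e^{-\kappa t}h_{\mathrm{in}}(x-tv/\eps,v)+\int_0^t\kappa e^{-\kappa s}F(h)(t-s,x-sv/\eps,v)\dd s,
\]
with $h_{\mathrm{in}}=\fin/\M$. If $h$ is $I$-valued, then so is $F(h)$, being a convex combination of $h$ and $\av h$. So is the right side above, since its weights add up to one. Moreover, $\|F(h_1)-F(h_2)\|_1\le(1+AL)\|h_1-h_2\|_1$ for $I$-valued $h_1,h_2$. The right side is thus a contraction on the $I$-valued elements of $C([0,T];L^1(\mu))$ when $\kappa T(1+AL)<1$. Iterating in time gives a unique global $I$-valued solution.

Now let $h$ be any weak solution with the same datum. Apply Lemma \ref{lem:chain} with a convex $\beta$ which vanishes on $I$ and is positive elsewhere. Since $(\beta'(h)-\beta'(\av h))h^\perp\ge0$, the integral $\int\beta(h)\dd\mu$ remains zero. Hence $h$ is $I$-valued, and it is the solution above.
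\end{proof}

\section{Diffusive asymptotics}\label{sec:limit}

We first compare $h$ with a general approximate solution. We then apply the comparison to the mollified Hilbert expansion.

\subsection{Stability in \texorpdfstring{$L^1$}{L1}}

\begin{prp}\label{prp:stability}
Let $h$ be an $I$-valued solution of \eqref{eq:h}. Let $g=U+\eps k\in C([0,\infty);L^1(\mu))$, where $U=U(t,x)$ is $I$-valued and $\av k=0$. Suppose that the residual $R=\cT g+\eps^{-1}\lambda(U)k$ satisfies
\[
\av R=0\qquad\text{and}\qquad\mathcal E:=\int_0^\infty\!\!\int\left(R^2+k^2+k^4\right)\mathrm{d}\mu\dd t<\infty .
\]
Then, for all $t\ge0$,
\[
\|h(t)-g(t)\|_1\le\|h(0)-g(0)\|_1+C\eps(1+\mathcal E).
\]
\end{prp}

\begin{proof}
Let $w=h-g$, so that $\av w=\rho-U$ and $w^\perp=h^\perp-\eps k$. Subtracting the equations for $h$ and $g$, we get
\begin{equation}\label{eq:w}
\eps^2\cT w=-\lambda(\rho)w^\perp-\eps\bigl(\lambda(\rho)-\lambda(U)\bigr)k-\eps^2R,
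\end{equation}
and in particular $\av{\cT w}=0$. Define $\beta$ by $\beta(0)=0$ and $\beta'(s)=\max\{-\eps,\min\{s,\eps\}\}$, and put $D=\beta'(w)-\beta'(\av w)$. Since $\beta'$ is non-decreasing and $1$-Lipschitz,
\begin{equation}\label{eq:D}
Dw^\perp=|D|\,|w^\perp|\qquad\text{and}\qquad|D|\le|w^\perp| .
\end{equation}

The key observation is that, wherever $D\ne0$, the density error $\av w$ is controlled by the dissipated quantity $w^\perp$. Indeed, at such a point the segment joining $\av w$ to $w$ must meet $[-\eps,\eps]$, so $|\av w|\le\eps+|w^\perp|$. We also have $|\av w|\le A$, and therefore
\[
|\av w|\le\eps+\min\{A,|w^\perp|\}\le\eps+\sqrt{A|w^\perp|} .
\]
At the same point, Young's inequality then gives
\[
\eps|\lambda(\rho)-\lambda(U)|\,|k|\le\eps L|\av w|\,|k|\le\eps^2L|k|+\frac{|w^\perp|}{2B}+\frac{ABL^2}{2}\eps^2k^2 .
\]
Set $G=|R|+L|k|+\frac12ABL^2k^2$. We multiply \eqref{eq:w} by $D$, and use the last bound, \eqref{eq:D} and $\lambda(\rho)\ge1/B$:
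\[
\eps^2D\,\cT w\le|D|\left(\eps^2G-\frac{|w^\perp|}{2B}\right)\le\eps^2G|D|-\frac{D^2}{2B}\le\frac B2\eps^4G^2 .
\]
This holds trivially where $D=0$, and the right side does not involve $w$. By Lemma \ref{lem:chain},
\[
\int\beta(w(t))\dd\mu\le\int\beta(w(0))\dd\mu+C\eps^2\mathcal E .
\]
Since $\eps|s|-\eps^2/2\le\beta(s)\le\eps|s|$, dividing by $\eps$ gives the result.
\end{proof}

\subsection{The approximate solution}

Fix a smooth probability density $\eta$ supported in the unit ball of $\R^d$. For functions on the torus, let $J\varphi(x)=\int\eta(y)\varphi(x-\eps y)\dd y$. The operator $J$ commutes with derivatives and does not increase any $L^r$ norm. It also satisfies the usual bounds
\begin{equation}\label{eq:J}
\eps\|\nabla J\varphi\|_2\le C\|\varphi\|_2,\qquad\|J\varphi-\varphi(\cdot-\eps y)\|_r\le2\eps\|\nabla\varphi\|_r\quad\text{for }|y|\le1 .
\end{equation}
The first follows by differentiating $\eta$, and the second from $\|\varphi(\cdot+\xi)-\varphi\|_r\le|\xi|\,\|\nabla\varphi\|_r$.

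\begin{proof}[Proof of Theorem \ref{thm:main}]
With $p,q,N$ as in Lemma \ref{lem:energy}, we take
\[
U=Ju,\qquad Q=Jq=-\nabla Jp,\qquad k=v\cdot Q,\qquad g=U+\eps k .
\]
Then $U$ is $I$-valued, $\av k=0$ and $g\in C([0,\infty);L^1(\mu))$. Since $\partial_tU=-\nabla\cdot Q$, the residual is
\[
R=(v\otimes v-\mathrm{Id}):\nabla Q-\eps v\cdot\nabla J\partial_tp+\eps^{-1}v\cdot\bigl(\nabla U+\lambda(U)Q\bigr).
\]
Each term has zero velocity average. For the last one, $\nabla u=-\lambda(u)q$ gives
\[
\bigl(\nabla U+\lambda(U)Q\bigr)(x)=\int\eta(y)\bigl[\lambda(U(x))-\lambda(u(x-\eps y))\bigr]q(x-\eps y)\dd y .
\]
By H\"older's inequality and \eqref{eq:J}, the $L^2$ norm of this function is at most $2L\eps\|\nabla u\|_4\|q\|_4\le C\eps\|q\|_4^2$. Using \eqref{eq:J} for the middle term of $R$, and the finiteness of the fourth moment of $\M$, we find
\[
\int\left(R^2+k^2+k^4\right)\mathrm{d}\mu\le C\left(\|\nabla q\|_2^2+\|\partial_tp\|_2^2+\|q\|_4^4+\|q\|_2^2\right).
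\]
Hence $\mathcal E\le CN^2$ by Lemma \ref{lem:energy}. Moreover, for every $t\ge0$,
\[
\|g(t)-u(t)\|_1\le\|U(t)-u(t)\|_2+\eps\|Q(t)\|_2\le C\eps\|q(t)\|_2\le C\eps N .
\]
Proposition \ref{prp:stability} and the triangle inequality now give
\[
\|h(t)-u(t)\|_1\le\|h(0)-\rin\|_1+C\eps(1+N^2),
\]
which proves \eqref{eq:L1}. Finally, $h$ and $u$ are $I$-valued, so $\|h-u\|_2^2\le A\|h-u\|_1$. Together with $\|h(0)-\rin\|_1\le\|h(0)-\rin\|_2\le\eps'$, this proves \eqref{eq:L2}.
\end{proof}

\section{Long-time behaviour}\label{sec:long}

The argument in this section is the modified energy method of \cite{DMS}, also used in \cite{EMY}. We claim no novelty for it.

\begin{proof}[Proof of Theorem \ref{thm:long}]
We may assume that $h(0)\in L^2(\mu)$. With the bounded coefficient $\lambda(\rho)$ frozen, \eqref{eq:h} is linear, and its Duhamel series shows that $h\in C([0,\infty);L^2(\mu))$. Let $a=\|\rho-1\|_2$ and $b=\|h^\perp\|_2$, so that $\|h-1\|_2^2=a^2+b^2$. The proof of Lemma \ref{lem:chain} now applies to $\beta(s)=(s-1)^2$ and gives
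\[
(a^2+b^2)'\le-\frac{2b^2}{B\eps^2}.
\]
The moments $j=\av{vh}$ and $E=\av{(v\otimes v-\mathrm{Id})h}$ satisfy $\|j\|_2\le b$ and $\|E\|_2\le\sqrt2\,b$, by Bessel's inequality. They solve
\[
\eps\partial_t\rho=-\nabla\cdot j,\qquad\eps\partial_tj=-\nabla\rho-\nabla\cdot E-\eps^{-1}\lambda(\rho)j .
\]
Let $\phi$ be the mean zero solution of $\Delta\phi=\rho-1$. Parseval's identity gives $2\pi\|\nabla\phi\|_2\le\|\nabla^2\phi\|_2=a$ and $\eps\|\partial_t\nabla\phi\|_2\le b$. Set $K=\eps\int j\cdot\nabla\phi\dd x$, so that $|K|\le\frac12(a^2+b^2)$. Differentiating mode by mode, and using $\eps\le\frac12$ and $B\ge1$, we obtain
\[
K'\ge a^2-\left(\sqrt2+\frac B{2\pi\eps}\right)ab-b^2\ge a^2-\frac B\eps ab-b^2\ge\frac{a^2}2-\frac{B^2}{\eps^2}b^2 .
\]
The functional $H=a^2+b^2-B^{-3}K$ lies between $\frac12(a^2+b^2)$ and $\frac32(a^2+b^2)$, and
\[
H'\le-\frac{a^2}{2B^3}-\frac{b^2}{B\eps^2}\le-\frac H{3B^3}.
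\]
Integrating in time gives the claim.
\end{proof}

\end{document}
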